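\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\cS{\mathcal S}
\def\one{\mathbf 1}
\def\ab{{\bar\alpha}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Var{\operatorname{Var}}

\begin{document}

\title{\bf A Sharp Criterion for Gaussian Occupation Time Fluctuations\\ of Degenerate Branching Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study occupation times of binary branching particle systems in $\R^d$ whose splitting ability decays with age. The motion is an arbitrary L\'evy process and the speed of degeneration is arbitrary. We prove that the Kolmogorov distance from the standardized occupation time to the normal law is comparable to the coefficient of variation, truncated at one, with constants independent of the motion. The weak law of large numbers, the central limit theorem and its functional form are therefore equivalent, and one Fourier integral decides whether they hold. For the anisotropic stable systems of Li and Xiao we find the limit in every dimension and at every speed of degeneration. In the lowest dimensions we prove almost sure local extinction.
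\end{abstract}

\section{Introduction}

Let $\xi$ be a L\'evy process in $\R^d$ with $\E\e^{i\la z,\xi(t)\ra}=\e^{-t\Psi(z)}$, and let $\gamma>0$, $\delta\ge0$ and $\rho>0$. At time $0$, particles of age zero are placed at the atoms of a Poisson random measure with intensity $\rho\lambda$, where $\lambda$ is Lebesgue measure. Each particle follows its own copy of $\xi$ for an exponential lifetime with parameter $\gamma$. If it dies at age $t$, it leaves two particles at its position with probability $\e^{-\delta t}/2$, and none otherwise. For $\delta=0$ this is the critical binary branching system. The $(d,\vec\alpha,\delta,\gamma)$-degenerate system of Li and Xiao \cite{LX} is the case
\begin{equation}\label{stable}
\Psi(z)=\sum_{k=1}^d|z_k|^{\alpha_k},\qquad 0<\alpha_k\le2,
\end{equation}
with $\rho=1$. For this motion we put $\ab=\sum_k1/\alpha_k$.

Write $N(s)$ for the counting measure of the particles alive at time $s$. The occupation time is
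$$L(t)=\int_0^tN(s)\,\d s,$$
and its fluctuation is $L(t)-\E L(t)$. The bracket $\la\cdot,\cdot\ra$ denotes the integral of a function against a measure, or of a product of two functions. We write $\cS$ for the Schwartz space on $\R^d$ and $\cS'$ for its dual.

The purpose of this paper is to determine exactly when the fluctuation is asymptotically Gaussian, and how accurate the Gaussian approximation is. Li and Xiao \cite{LX} considered $L(nt)$ for a sequence of systems with motion \eqref{stable}, assuming $\ab>1$ and $n\delta_n\to\theta<\infty$. They obtained Gaussian limits, in the functional sense for $\ab<2$ and in an integral sense for $\ab\ge2$. Li \cite{Li} treated $\ab>1$ under the strong degeneration $n^\kappa\delta_n\to\theta\in(0,\infty)$, $0<\kappa<1$, and pointed out that little is known when $\delta_n$ decays more slowly than every power.

The critical system has a longer history, going back to Cox and Griffeath \cite{CG} and, for superprocesses, to Iscoe \cite{I}. For isotropic stable motion, Bojdecki et al.\ proved functional limit theorems in \cite{BGT1,BGT2} and high-density versions in \cite{BGT3}, and Talarczyk \cite{Ta} found the non-Gaussian limit in dimension $d=\alpha$. Birkner and Z\"ahle \cite{BZ} treated random walks. The closest result for general motions is that of Dawson et al.\ \cite[Theorem 2.2.2]{DGW}. It is a single-time central limit theorem, on a locally compact Abelian group, for symmetric transient motions with positive densities, under a condition on the growth of the squared Green operator. Other age-dependent systems with stable motion are studied in \cite{LMR,KLS}.

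Our first two theorems make no assumption on the motion. Symmetry, densities, transience and scaling are not needed, and the motion, $\delta$ and $\rho$ may all vary along the sequence of systems. We obtain a necessary and sufficient condition for Gaussian fluctuations, convergence in the functional sense, and the exact order of the error in the normal approximation. We know of no earlier two-sided error bound for these occupation times, even for critical branching Brownian motion. The other three theorems identify the limits. Together they cover the model of \cite{LX} for all $\vec\alpha$ and all $\delta_n\to0$. The last of them confirms a conjecture of Bojdecki et al.\ \cite{BGT4} on local extinction, in the case of binary branching and homogeneous initial state.

The results are stated in Section 2. In Section 3 we expand the Laplace functional and bound all of its coefficients, and Section 4 contains the proofs of the theorems. Recursive moment expansions are classical, and Angel et al.\ \cite{AHJ} use them for local times of branching random walks. The main point here is to estimate the recursion in Wiener's amalgam norm. In this norm every branching costs the same factor, and that factor also governs the variance.

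Throughout, $K$ is a positive finite constant that may change from line to line, and $A\asymp B$ means $A/K\le B\le KA$. The rate $\gamma$ is fixed.

\section{Main results}

As in \cite{LX}, we have $\E N(s)=\rho f(s)\lambda$, where
$$f(s)=\e^{-\delta s}+\delta\int_0^s\e^{-\delta u-\gamma(s-u)}\,\d u;$$
see also Lemma \ref{rec} below. We observe the system up to a time $T\in(0,\infty]$, where $T=\infty$ is allowed if $\delta>0$. Let $Q=(-1,1)^d$ and define
\begin{equation}\label{param}
\tau=\min\Big\{T,\frac1{\delta\wedge\gamma}\Big\},\qquad
b=\int_Q\Big(\operatorname{Re}\frac1{\tau^{-1}+\Psi(z)}+\frac1{|\tau^{-1}+\Psi(z)|^2}\Big)\d z,\qquad
\eps=\sqrt{\frac b{\rho\tau}}.
\end{equation}
The number $\tau$ is the effective duration of the system. For a function $\phi$ on $\R^d$ put
$$\phi^\#(x)=\sup_{y\in x+Q}|\phi(y)|,\qquad \|\phi\|_W=\int_{\R^d}\phi^\#(x)\,\d x .$$
This is a continuous norm on $\cS$. We call a Borel function $\phi\ge0$ \emph{admissible} if $\|\phi\|_W<\infty$ and $\phi$ is bounded away from zero on some ball. Indicators of balls and nonzero nonnegative Schwartz functions are admissible. Let $\Phi$ be the standard normal distribution function.

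\begin{thm}\label{T1}
Let $\phi$ be admissible and $Z=\la L(T),\phi\ra$. Then $\E Z\asymp\rho\tau$, $\Var Z\asymp\rho\tau b$, and
\begin{equation}\label{BE}
\Delta:=\sup_{x\in\R}\Big|\mathbb P\Big(\frac{Z-\E Z}{\sqrt{\Var Z}}\le x\Big)-\Phi(x)\Big|\asymp\min\{1,\eps\}.
\end{equation}
The constants depend only on $d$, $\gamma$ and $\phi$. They do not depend on the L\'evy process or on $\delta,\rho,T$.
\end{thm}

Thus $\eps$ is comparable to $\sqrt{\Var Z}/\E Z$. Now take any sequence $(\xi_n,\delta_n,\rho_n,T_n)$, and give the index $n$ to the associated objects. Define
$$X_n(t)=\frac{L_n(T_n\wedge\tau_nt)-\E L_n(T_n\wedge\tau_nt)}{\sqrt{\rho_n\tau_nb_n}},\qquad t\in[0,\infty].$$
The interval $[0,\infty]$ is compact, and $X_n$ is a continuous $\cS'$-valued process on it.

\begin{thm}\label{T2}
Let $\phi\in\cS$ be admissible and $Z_n=\la L_n(T_n),\phi\ra$. The following are equivalent.
\begin{itemize}
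\item[\rm(i)] $\eps_n\to0$.
\item[\rm(ii)] $Z_n/\E Z_n\to1$ in probability.
\item[\rm(iii)] $(Z_n-\E Z_n)/\sqrt{\Var Z_n}$ converges in law to the standard normal distribution.
\item[\rm(iv)] The laws of $X_n$ are relatively compact on $C([0,\infty],\cS')$, and every limit point $X$ is a centered Gaussian process with $\Var\la X(\infty),\phi\ra>0$.
\end{itemize}
When they hold, $X_n$ converges in law if and only if its covariances converge, and the limit has the limiting covariance.
\end{thm}

\begin{rem}\label{R1}
Fix the motion and $\rho$, and let $\tau\to\infty$. Since $\Psi$ is bounded on $Q$, condition (i) becomes
\begin{equation}\label{crit}
\frac1\tau\int_Q\frac{\d z}{|\tau^{-1}+\Psi(z)|^2}\to0.
\end{equation}
A symmetric transient motion has $\int_Q\d z/\Psi<\infty$, so it satisfies \eqref{crit} by dominated convergence. In general, transience is neither necessary nor sufficient. On the line, the symmetric compound Poisson process with L\'evy density $x^{-2}\ln|x|\,\one_{\{|x|>\e\}}$ has $\Psi(z)\asymp|z|\ln(1/|z|)$ near $0$. It is recurrent, yet $\eps\asymp(\ln\tau)^{-1/2}\to0$. One-dimensional Brownian motion with nonzero drift is transient, yet $\eps\asymp1$.
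\end{rem}

To identify the limits we fix the motion and choose time scales $a_n$ such that
\begin{equation}\label{scale}
a_n\to\infty,\qquad a_n\delta_n\to\theta\in[0,\infty).
\end{equation}
Put $J=[0,1]$ if $\theta=0$ and $J=[0,\infty]$ if $\theta>0$, and let
$$Y_n(t)=F_n^{-1}\big(L_n(a_nt)-\E L_n(a_nt)\big),\qquad t\in J,$$
with norming constants $F_n$. For a symmetric motion define
$$V(t)=\frac1{(2\pi)^d}\int_0^tr\int_Q\e^{-r\Psi(z)}\,\d z\,\d r .$$

\begin{thm}\label{T3}
Let $\xi$ be symmetric, with $\Psi(z)>0$ for $z\ne0$. Assume \eqref{scale} and $\rho_na_n/V(a_n)\to\infty$.

{\rm(1)} If $V(\infty)<\infty$, let $F_n^2=\rho_na_n$. Then $Y_n\Rightarrow Y$ in $C(J,\cS')$, where $Y$ is centered Gaussian and the covariance of $\la Y(r),\phi_1\ra$ and $\la Y(t),\phi_2\ra$ is
\begin{equation}\label{cov1}
\int_0^{r\wedge t}\e^{-\theta s}\,\d s\;\frac1{(2\pi)^d}\int_{\R^d}\Big(\frac2{\Psi(z)}+\frac\gamma{\Psi(z)^2}\Big)\widehat\phi_1(z)\overline{\widehat\phi_2(z)}\,\d z .
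\end{equation}

{\rm(2)} If $V(\infty)=\infty$, let $F_n^2=\rho_na_nV(a_n)$. If $V$ is regularly varying at infinity with index $\sigma$, then $Y_n\Rightarrow\lambda\zeta$ in $C(J,\cS')$, where $\zeta$ is a real centered Gaussian process with
\begin{equation}\label{cov2}
\E\zeta(r)\zeta(t)=\gamma\int_0^{r\wedge t}\e^{-\theta s}D_\sigma(r-s,t-s)\,\d s .
\end{equation}
Here $D_0=1$, and $D_\sigma(r,t)=\sigma\int_0^r\int_0^t\e^{-\theta(u+v)}(u+v)^{\sigma-2}\,\d u\,\d v$ for $\sigma>0$.

{\rm(3)} Conversely, suppose that $V(\infty)=\infty$, $\delta_n=0$, $a_n=n$, and that $Y_n$, normed as in {\rm(2)}, converges in law. Then $V$ is regularly varying.
\end{thm}

The next two theorems describe non-Gaussian limits. Let $P_r$ be the semigroup of $\xi$. For the motion \eqref{stable}, let $p_r$ be the density of $\xi(r)$ and put
$$\mathcal Mg(x,s)=\int_0^\infty\e^{-\theta r}P_r[g(\cdot,s+r)](x)\,\d r.$$
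For a step function $h=\sum_ic_i\one_{[0,t_i]}$ with finite $t_i\in J$, define
\begin{equation}\label{vk}
v_1(x,s)=\int_0^\infty\e^{-\theta r}p_r(x)h(s+r)\,\d r,\qquad v_k=\frac\gamma2\sum_{j=1}^{k-1}\mathcal M(v_jv_{k-j})\quad(k\ge2).
\end{equation}

\begin{thm}\label{T4}
Assume \eqref{stable} with $\ab<2$, \eqref{scale}, and $\rho_na_n^{\ab-1}\to\rho_*\in(0,\infty)$. Then
$$a_n^{\ab-2}L_n(a_n\,\cdot)\Rightarrow\lambda\Lambda\quad\text{in }C(J,\cS').$$
The process $\Lambda$ is continuous and nondecreasing, and $\Lambda(t)$ is nondegenerate for $t>0$. Its law is determined by the fact that the $k$th cumulant of $\sum_ic_i\Lambda(t_i)$ is $k!\,\rho_*\int v_k(x,0)\,\d x$.
\end{thm}

\begin{thm}\label{T5}
Let $d=1$, $\E\xi(1)=0$ and $\E|\xi(1)|^p<\infty$ for some $p>1$, and fix $\rho$. Let $L^0$ be the occupation time of the system with $\delta=0$. Almost surely, $L^0(\infty)$ is a tempered measure, and in this system every bounded set is empty after a finite time. Moreover, $L_n(T_n)\Rightarrow L^0(\infty)$ in $\cS'$ whenever $\delta_n\to0$ and $T_n\to\infty$.
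\end{thm}

We now specialize to the model of \cite{LX}. Put $c_{\vec\alpha}=p_1(0)=\pi^{-d}\prod_k\Gamma(1+1/\alpha_k)$.

\begin{cor}\label{C}
Assume \eqref{stable}, $\rho_n=1$ and $\delta_n\to0$, and let $a_n$ satisfy \eqref{scale}. Let $\Delta_n$ be the distance \eqref{BE} for $T=n$, and write $\tau_n=n\wedge\delta_n^{-1}$. For large $n$ the following hold, with convergence in $C(J,\cS')$ in {\rm(1)--(4)}.
\begin{itemize}
\item[\rm(1)] If $\ab>2$ and $F_n^2=a_n$, then $Y_n$ has the Gaussian limit \eqref{cov1}, and $\Delta_n\asymp\tau_n^{-1/2}$.
\item[\rm(2)] If $\ab=2$ and $F_n^2=c_{\vec\alpha}a_n\ln a_n$, then $Y_n\Rightarrow\lambda\zeta$ with $\sigma=0$, and $\Delta_n\asymp(\ln\tau_n/\tau_n)^{1/2}$.
\item[\rm(3)] If $1<\ab<2$ and $F_n^2=c_{\vec\alpha}a_n^{3-\ab}/(2-\ab)$, then $Y_n\Rightarrow\lambda\zeta$ with $\sigma=2-\ab$, and $\Delta_n\asymp\tau_n^{(1-\ab)/2}$.
\item[\rm(4)] If $\ab=1$, then $a_n^{-1}L_n(a_n\cdot)\Rightarrow\lambda\Lambda$ with $\rho_*=1$, and $\Delta_n\asymp1$.
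\item[\rm(5)] If $\ab<1$, then $L_n(n)\Rightarrow L^0(\infty)$ without any norming, and $\Delta_n\asymp1$.
\end{itemize}
\end{cor}

\begin{rem}
(1) The choice $a_n=n$ gives the three theorems of \cite{LX}, now all in the functional sense. If $n\delta_n\to\infty$, take $a_n=1/\delta_n$. In parts (1)--(4) the convergence holds on $[0,\infty]$, so the process observed at the times $nt$, $0<t_0\le t\le1$, converges to the constant process given by the value of the limit at $\infty$. This contains the theorems of \cite{Li}, with no condition on the speed at which $\delta_n\to0$. Every sequence $\delta_n\to0$ has a subsequence of one of these two kinds.

(2) For $\ab=2$ the limit is a time-changed Brownian motion for every $\theta$. The covariance in \cite[Theorem 2.2]{LX} looks more complicated, but it reduces to this one. Indeed, the function $\varphi$ defined there satisfies
$$w\varphi(\theta,u,v,w)=\frac{\partial}{\partial w}\,\frac{w^2(1-\e^{-u(\theta+w)})(1-\e^{-v(\theta+w)})}{(\theta+w)^2}.$$
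Hence $\int\varphi(\theta,u,v,\Psi(y))\,\d y=(2\pi)^dc_{\vec\alpha}\int_0^\infty w\varphi\,\d w=(2\pi)^dc_{\vec\alpha}$ for all $u,v>0$.

(3) For $\delta_n=0$, part (4) is the binary case of \cite{Ta}; see also \cite{FG}. Almost sure local extinction for $d=1<\alpha$ is proved in \cite[Theorem 2.8]{BGT4} when $\alpha=2$, and conjectured there when $\alpha<2$.

(4) Theorems \ref{T1} and \ref{T2} concern standardization by the mean and the variance. For a general motion with $\eps_n\not\to0$ we do not classify the limits under other normings. In the model of \cite{LX}, parts (4) and (5) and the convergence of types theorem exclude a Gaussian limit under any affine norming.
\end{rem}

We close this section with four facts used below.

First, for $\delta>0$, $f$ is the tail of a sum of independent exponential variables with rates $\delta$ and $\gamma$. With $m=\delta\wedge\gamma$ this gives $\e^{-ms}\le f(s)\le(1+ms)\e^{-ms}$. Since also $f\le1$, for all $\delta\ge0$ we have
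\begin{equation}\label{fb}
f\ge\e^{-1}\ \text{ on }[0,\tau],\qquad \e^{-\gamma s}\le f(s)\le2\e^{-s/(2\tau)}\ \text{ for }s\le T.
\end{equation}

Second, for every function $g$,
\begin{equation}\label{sharp}
|g|\le g^\#\le\one_Q*g^\#.
\end{equation}
Indeed, if $|g(y)|>c$ for some $y\in x+Q$, then $g^\#>c$ on $(x+Q)\cap(y+Q)$, a set of volume at least $1$.

Third, Esseen's inequality \cite[XVI.3]{F} says that the Kolmogorov distance between $\Phi$ and a law with characteristic function $\chi$ is at most
$$K\int_{-A}^A|\chi(u)-\e^{-u^2/2}|\,\frac{\d u}{|u|}+\frac KA\qquad\text{for every }A>0.$$

Fourth, by Mitoma's theorem \cite{M}, continuous $\cS'$-valued processes $X_n$ on a compact interval are relatively compact in law if $\la X_n,\phi\ra$ is tight for each $\phi\in\cS$. They converge if, in addition, their finite-dimensional distributions converge.

\section{Laplace functionals of the occupation time}

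In this section the constants depend only on $d$ and $\gamma$, and on $\phi$ when $\phi$ is assumed admissible. We first relate $b$ to the Green operators
$$G_t=\int_0^tP_s\,\d s,\qquad G=G_{\tau/2},\qquad U=\int_0^\infty\e^{-s/(4\tau)}P_s\,\d s .$$
Write $b_0=\|G\one_Q\|_\infty$.

\begin{lem}\label{green}
For every L\'evy process and every $\tau>0$ we have $b_0\le Kb$ and
\begin{equation}\label{gup}
\|Ug^\#\|_\infty\le Kb_0\|g\|_W,\qquad\|Ug^\#\|_2^2\le Kb\|g\|_W^2
\end{equation}
for all $g$. If $\phi$ is admissible, then
\begin{equation}\label{glow}
b\le K\big(\la\phi,G\phi\ra+\|G\phi\|_2^2\big),\qquad b\le K(1+\tau)\la\phi,G\phi\ra .
\end{equation}
\end{lem}

\begin{proof}
Put $b_1=b_0+\|G\one_Q\|_2^2$. We prove the assertions with $b_1$ in place of $b$, and then show that $b\asymp b_1$.

As positive operators, $U\le\sum_{j\ge0}\e^{-j/8}P_{j\tau/2}G$, and each $P_s$ is a contraction on $L^p$. By \eqref{sharp} and Young's inequality,
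$$\|Ug^\#\|_p\le K\|(G\one_Q)*g^\#\|_p\le K\|G\one_Q\|_p\|g\|_W,\qquad p=2,\infty.$$
This gives \eqref{gup}.

Let $C_r=[-r,r]^d$, and choose $r$ so that $\phi$ is bounded away from zero on a translate of $C_{2r}$. Then $\one_Q$ is at most $K$ times a finite sum of translates of $\phi$, so $\|G\one_Q\|_2\le K\|G\phi\|_2$. Let $\Gamma(A)=\int_0^{\tau/2}\mathbb P(\xi(s)\in A)\,\d s$. The strong Markov property at the entrance time of $x+C_{r/2}$ gives $\Gamma(x+C_{r/2})\le\Gamma(C_r)$ for all $x$. Covering $Q$ by translates of $C_{r/2}$, we get
$$b_0\le K\Gamma(C_r)\le K\int\Gamma(\d y)\int\phi(x)\phi(x+y)\,\d x=K\la\phi,G\phi\ra .$$
Since also $\|G\one_Q\|_2^2\le b_0\|G\one_Q\|_1\le2^d\tau b_0$, both parts of \eqref{glow} follow.

Finally, $R=\int_0^\infty\e^{-s/\tau}P_s\,\d s$ satisfies $\e^{-1/2}G\le R\le U$. So for admissible $\phi$, Plancherel's formula gives
$$b_1\asymp\la\phi,R\phi\ra+\|R\phi\|_2^2=\frac1{(2\pi)^d}\int|\widehat\phi|^2\Big(\operatorname{Re}\frac1{\tau^{-1}+\Psi}+\frac1{|\tau^{-1}+\Psi|^2}\Big)\d z .$$
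The integrand is nonnegative. A Gaussian $\phi$ yields $b\le Kb_1$. A nonzero $\phi\ge0$ in $\cS$ with $\widehat\phi$ supported in $Q$ yields $b_1\le Kb$.
\end{proof}

The dependence on age can be removed by introducing two types. Let each particle be born with type $\iota=1$ and change to type $\iota=0$ at rate $\delta$. At death, a particle of type $1$ has $0$ or $2$ children with equal probabilities, and a particle of type $0$ has none. This is the same system, because a particle of age $t$ has type $1$ with probability $\e^{-\delta t}$. On functions $g(x,s,\iota)$ of position, time and type, the Green operator of the mean semigroup is
\begin{equation}\label{M}
\begin{split}
Mg(x,s,0)&=\int_0^\infty\e^{-\gamma r}P_r[g(\cdot,s+r,0)](x)\,\d r,\\
Mg(x,s,1)&=\int_0^\infty P_r\big[\e^{-\delta r}g(\cdot,s+r,1)+(f(r)-\e^{-\delta r})g(\cdot,s+r,0)\big](x)\,\d r .
\end{split}
\end{equation}

Let $\psi(x,s)$ be a bounded Borel function that vanishes for large $s$, and put $Z_\psi=\int\la N(s),\psi(\cdot,s)\ra\,\d s$. Write $\E_{x,s,\iota}$ for the expectation when the system starts at time $s$ from one particle of type $\iota$ at $x$. In that case the time integral starts at $s$. Set
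$$v_\omega(x,s,\iota)=\E_{x,s,\iota}\,\e^{\omega Z_\psi}-1,\qquad u_k(x,s,\iota)=\frac1{k!}\,\E_{x,s,\iota}Z_\psi^k .$$

\begin{lem}\label{rec}
For small $|\omega|$, and for all $\omega\le0$ if $\psi\ge0$,
\begin{equation}\label{lap}
v_\omega=M\Big[\omega\psi(1+v_\omega)+\frac\gamma2\,\iota\,v_\omega^2\Big].
\end{equation}
Consequently $u_k=Mg_k$, where
\begin{equation}\label{gk}
g_1=\psi,\qquad g_k=\psi u_{k-1}+\frac\gamma2\,\iota\sum_{j=1}^{k-1}u_ju_{k-j}\quad(k\ge2).
\end{equation}
\end{lem}

\begin{proof}
A family is dominated by a Yule process. Hence $v_\omega=\sum_{k\ge1}\omega^ku_k$, uniformly in $(x,s,\iota)$ for small $|\omega|$. Let the initial particle have path $\eta$ and die at time $D$. Let $\Pi$ be the product of the factors $\e^{\omega Z_\psi}$ belonging to its children, and write $\psi_r=\psi(\eta_r,r)$. Then
$$\e^{\omega Z_\psi}-1=(\Pi-1)+\omega\int_s^D\psi_r\exp\Big(\omega\int_r^D\psi_u\,\d u\Big)\Pi\,\d r .$$
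Let $M_0$ be the Green operator of a single particle killed at its death. Taking expectations and using the Markov property, we obtain
$$v_\omega=M_0\big[\gamma\iota(v_\omega+v_\omega^2/2)+\omega\psi(1+v_\omega)\big].$$
Iterating the linear term gives \eqref{lap}, since $M=\sum_{j\ge0}(M_0\gamma\iota)^jM_0$. The iteration converges because all the functions are bounded and vanish for large $s$. Comparing coefficients gives \eqref{gk}.
\end{proof}

For the Poisson system, $Z_\psi$ is a Poisson sum of the contributions of the families. Let $\nu=\rho\int\mathbb P_{x,0,1}(Z_\psi\in\cdot)\,\d x$ on $\R\setminus\{0\}$. When the corresponding integrals of $|y|^k$ are finite, the characteristic function and the cumulants of $Z_\psi$ are
\begin{equation}\label{LK}
\E\e^{iuZ_\psi}=\exp\int(\e^{iuy}-1)\,\nu(\d y),\qquad\kappa_k=\int y^k\,\nu(\d y)=k!\,\rho\int u_k(x,0,1)\,\d x .
\end{equation}
In particular,
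\begin{equation}\label{var}
\kappa_2=\rho\int_0^\infty\!\!\int\Big[\e^{-\delta s}(2\psi u_1+\gamma u_1^2)(x,s,1)+2(f(s)-\e^{-\delta s})(\psi u_1)(x,s,0)\Big]\d x\,\d s .
\end{equation}

The next lemma is the main estimate. For an interval $I$ put $|I|_\tau=\int_I\e^{-s/(4\tau)}\,\d s$, so that $|I|_\tau\le4\tau$.

\begin{lem}\label{key}
Suppose $|\psi(x,s)|\le\phi(x)\one_I(s)$, where $I\subset[0,T]$ is an interval and $\|\phi\|_W<\infty$. Then for all $k\ge1$,
\begin{equation}\label{cum}
\int|y|^k\,\nu(\d y)\le k!\,(K\|\phi\|_W)^k\,\rho\,|I|_\tau\,b^{k-1},\qquad\|u_k\|_\infty\le(K\|\phi\|_W)^k\,b_0\,b^{k-1},
\end{equation}
where $K$ depends only on $d$ and $\gamma$. The interval may be unbounded.
\end{lem}

\begin{proof}
We may replace $\phi$ by its continuous majorant $\one_Q*\phi^\#$, whose norm is at most $4^d\|\phi\|_W$. By monotonicity, homogeneity and monotone convergence, we may then assume that $\psi=\phi\one_I$, $\|\phi\|_W=1$ and $I$ is bounded. The functions $g_k$ and $u_k$ are now nonnegative, continuous in $x$, and zero for $s>T$. For such a function $g$ put
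$$g_s^\#=\Big(\max_\iota g(\cdot,s,\iota)\Big)^\#,\qquad\bar g=\sup_sg_s^\#=\Big(\sup_{s,\iota}g(\cdot,s,\iota)\Big)^\#,$$
and
$$\mathcal A(g)=\|\bar g\|_1,\qquad\mathcal B(g)=\int_0^\infty\e^{-s/(4\tau)}\|g_s^\#\|_1\,\d s .$$
Translation invariance gives $(P_rg)^\#\le P_r(g^\#)$. So \eqref{fb} and \eqref{M} imply
\begin{equation}\label{M1}
(Mg)_s^\#\le2\int_0^\infty\e^{-r/(2\tau)}P_rg_{s+r}^\#\,\d r\le2U\bar g .
\end{equation}
Multiply the first inequality by $\e^{-s/(4\tau)}$, integrate in $s$, and take $s+r$ as a new variable. This yields
\begin{equation}\label{M2}
\int_0^\infty\e^{-s/(4\tau)}(Mg)_s^\#\,\d s\le2\int_0^\infty\e^{-s/(4\tau)}Ug_s^\#\,\d s .
\end{equation}
Let $h$ be another function of the same kind. Using $(gh)^\#\le g^\#h^\#$, the bounds \eqref{M1} and \eqref{M2}, the Cauchy--Schwarz inequality and \eqref{gup}, we obtain
\begin{align*}
\mathcal A(\psi Mg)&\le2\la\phi^\#,U\bar g\ra\le Kb\,\mathcal A(g),\\
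\mathcal A(Mg\cdot Mh)&\le4\|U\bar g\|_2\|U\bar h\|_2\le Kb\,\mathcal A(g)\mathcal A(h),\\
\mathcal B(\psi Mg)&\le2\int_0^\infty\e^{-s/(4\tau)}\la\phi^\#,Ug_s^\#\ra\,\d s\le Kb\,\mathcal B(g),\\
\mathcal B(Mg\cdot Mh)&\le4\int_0^\infty\e^{-s/(4\tau)}\|Ug_s^\#\|_2\|U\bar h\|_2\,\d s\le Kb\,\mathcal B(g)\mathcal A(h).
\end{align*}
Put $m_k=\max\{\mathcal A(g_k),\mathcal B(g_k)/|I|_\tau\}$. Then $m_1=1$, and \eqref{gk} gives
$$m_k\le K_0b\sum_{j=1}^{k-1}m_jm_{k-j}\qquad(k\ge2),$$
with $K_0=K_0(d,\gamma)$. Comparison with the Catalan numbers shows that $m_k\le(4K_0b)^{k-1}$. By \eqref{M1} and \eqref{gup},
$$\int u_k(x,0,1)\,\d x\le2\mathcal B(g_k),\qquad\|u_k\|_\infty\le Kb_0\,\mathcal A(g_k).$$
Together with \eqref{LK}, this proves \eqref{cum}.
\end{proof}

The following lemma supplies the matching lower bounds.

\begin{lem}\label{orders}
Let $\phi$ be admissible and $\psi=\phi\one_{[0,T]}$. Then $\kappa_k\asymp\rho\tau b^{k-1}$ for $k=1,2,3$.
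\end{lem}

\begin{proof}
The upper bounds are in Lemma \ref{key}. For the lower bounds it suffices to treat finite $T$, by monotone convergence. By \eqref{fb}, $\kappa_1=\rho\la\lambda,\phi\ra\int_0^Tf\ge\rho\tau/K$.

For $\kappa_2$ we restrict \eqref{var} to $s\le\tau/2$, where $u_1(x,s,1)\ge\e^{-1}G\phi(x)$. If $\delta\le\gamma$, then $\e^{-\delta s}\ge\e^{-1}$ in this range, and
$$\kappa_2\ge\rho\tau\big(\la\phi,G\phi\ra+\|G\phi\|_2^2\big)/K.$$
If $\delta>\gamma$, then $\tau\le1/\gamma$, and so $u_1(x,s,0)\ge\e^{-1}G\phi(x)$ as well. The weights of the two types add up to $f(s)\ge\e^{-1}$, whence $\kappa_2\ge\rho\tau\la\phi,G\phi\ra/K$. In both cases \eqref{glow} gives $\kappa_2\ge\rho\tau b/K$.

Since $\nu$ is carried by $(0,\infty)$, the Cauchy--Schwarz inequality gives $\kappa_3\ge\kappa_2^2/\kappa_1\ge\rho\tau b^2/K$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
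The orders of the mean and the variance are given by Lemma \ref{orders}. Let $Y=(Z-\kappa_1)/\sqrt{\kappa_2}$, and let $\chi$ be its characteristic function. By Lemmas \ref{key} and \ref{orders}, the cumulants of $Y$ satisfy
$$\tilde\kappa_3\asymp\eps,\qquad\tilde\kappa_4\le K\eps^2 .$$
By \eqref{LK} and Taylor's formula, $\chi(u)=\exp(-u^2/2+r(u))$ with $|r(u)|\le\tilde\kappa_3|u|^3/6$. Hence
$$|\chi(u)-\e^{-u^2/2}|\le\tilde\kappa_3|u|^3\e^{-u^2/3}\qquad\text{for }|u|\le1/\tilde\kappa_3.$$
Esseen's inequality gives $\Delta\le K\eps$, and of course $\Delta\le1$.

For the lower bound write $\chi=\e^{-A+iB}$, using the real and imaginary parts of the exponent. By \eqref{LK},
$$0\le A\le\frac{u^2}2,\qquad|B|\le\frac{\tilde\kappa_3|u|^3}6,\qquad\Big|B+\frac{\tilde\kappa_3u^3}6\Big|\le\frac{\tilde\kappa_4u^4}{24}.$$
Since $|\sin B-B|\le B^2$, it follows that
$$u\operatorname{Im}\chi(u)\le-\frac{\tilde\kappa_3}6u^4\e^{-u^2/2}+\tilde\kappa_4|u|^5+\tilde\kappa_3^2|u|^7 .$$
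Take $g(y)=y\e^{-y^2/2}=(2\pi)^{-1/2}\int u\sin(uy)\e^{-u^2/2}\,\d u$. Then $\E g(Y)\le-\eps/K+K\eps^2$, whereas $\int g\,\d\Phi=0$. Integration by parts gives $|\E g(Y)|\le\|g'\|_1\Delta$. So there is $\eps_0=\eps_0(d,\gamma,\phi)>0$ such that $\Delta\ge\eps/K$ for $\eps\le\eps_0$.

If $\eps>\eps_0$, we use $Z\ge0$. It implies $Y\ge-\kappa_1/\sqrt{\kappa_2}\ge-K/\eps_0$, and therefore $\Delta\ge\Phi(-K/\eps_0)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Theorem \ref{T1} shows that (i) and (iii) are equivalent. With Chebyshev's inequality it also shows that (i) implies (ii). Moreover, $\la X_n(\infty),\phi\ra\ge-K/\eps_n$. A nondegenerate normal law is unbounded below, so (iv) implies (i). In the rest of the proof we often omit the index $n$.

\emph{{\rm(ii)} implies {\rm(i)}.} By Lemma \ref{orders}, the probability measure $\nu^*(\d y)=y\nu(\d y)/\kappa_1$ has mean $\asymp b$ and second moment $\asymp b^2$. The Paley--Zygmund inequality gives $\nu^*([b/K,\infty))\ge1/K$. The function $g(x)=1-(1-\e^{-x})/x$ is positive and increasing on $(0,\infty)$, and
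$$1+\ln\E\e^{-Z/\kappa_1}=\int g(y/\kappa_1)\,\nu^*(\d y)\ge K^{-1}g(\eps^2/K).$$
Under (ii) the left side tends to $0$. Hence $\eps_n\to0$.

\emph{{\rm(i)} implies {\rm(iv)}.} We may assume $\eps_n\le1$. We first prove that $\la X_n,\phi_1\ra$ is tight for each $\phi_1\in\cS$. Splitting it into its positive and negative parts, we may assume only that $\phi_1\ge0$ and $\|\phi_1\|_W<\infty$.

Use $x=1-\e^{-t/4}\in[0,1]$ as the time variable, and call the resulting process $S(x)$. Then $S=A-\E A$ with $A$ nondecreasing. An $x$-interval of length $h$ corresponds to an interval $I$ of real time with $|I|_\tau\le4\tau h$. By Lemma \ref{key}, the $k$th cumulant of the increment of $A$ is at most $K_kh\eps^{k-2}$. Therefore
\begin{equation}\label{inc}
\E A(x+h)-\E A(x)\le Kh/\eps,\qquad\E|S(x+h)-S(x)|^4\le K(h^2+h\eps^2).
\end{equation}

We now use the monotonicity argument familiar from empirical processes. Let $m=\lceil\eps^{-2}\rceil$, and let $\tilde S$ be the linear interpolation of $S$ on the grid $\{j/m\}$. For grid points the last bound in \eqref{inc} is at most $Kh^2$. Hence $\E|\tilde S(x+h)-\tilde S(x)|^4\le Kh^2$ for all $x$ and $h$, and $\tilde S$ is tight by Kolmogorov's criterion. Since $A$ and $\E A$ are nondecreasing,
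$$\sup_x|S(x)-\tilde S(x)|\le2\max_j\Big|S\Big(\frac{j+1}m\Big)-S\Big(\frac jm\Big)\Big|+\frac K{m\eps}.$$
The maximum has fourth moment at most $K/m\to0$, and $K/(m\eps)\le K\eps\to0$. Thus $S$ is tight, and Mitoma's theorem gives the relative compactness of $X_n$.

Next let $\Sigma_n=\sum_i\la X_n(t_i),\phi_i\ra$ be a finite sum. It is a compensated Poisson sum. By Lemma \ref{key}, its L\'evy measure has $k$th absolute moment at most $K_k\eps_n^{k-2}$. In particular
$$\E\e^{iu\Sigma_n}=\exp\big(-\tfrac12u^2\Var\Sigma_n+O(\eps_n)\big),$$
and the fourth moments of $\Sigma_n$ are bounded, uniformly in the $t_i$. So every limit point is centered Gaussian, and its covariance is the limit of the covariances along the subsequence. By Theorem \ref{T1}, $\Var\la X_n(\infty),\phi\ra\asymp1$. This proves (iv) and the last assertion of the theorem.
\end{proof}

In the next two proofs we take $T_n=a_n$ if $\theta=0$ and $T_n=\infty$ if $\theta>0$. Then $\tau_n/a_n$ has a positive finite limit. Constants may now depend on the fixed motion and on the test functions. For a symmetric motion, $V$ is increasing and $V(t)/t^2$ is nonincreasing. Hence, for $\tau\ge1$,
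\begin{equation}\label{bV}
b\asymp\int_Q\frac{\d z}{(\tau^{-1}+\Psi)^2}=(2\pi)^d\int_0^\infty\e^{-r/\tau}\,\d V(r)\asymp V(\tau).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By \eqref{bV}, $\eps_n\to0$, and $Y_n(t)$ is a bounded multiple of $X_n(a_nt/\tau_n)$. In view of Theorem \ref{T2} and its proof, it remains to compute the limits of the covariances at finite times. For fixed times these are symmetric bilinear forms in the test functions, so we take $\phi_1=\phi_2=\phi$. Let
$$q(u)=\la\phi,P_u\phi\ra=\frac1{(2\pi)^d}\int|\widehat\phi|^2\e^{-u\Psi}\,\d z\ge0,\qquad V_\phi(t)=\int_0^tuq(u)\,\d u .$$
By symmetry $\la P_u\phi,P_v\phi\ra=q(u+v)$. Lemma \ref{green} with $\tau=t$, together with \eqref{bV}, gives
\begin{equation}\label{Vphi}
V_\phi(t)\le\|G_t\phi\|_2^2\le KV(t)\|\phi\|_W^2,\qquad t\ge1,
\end{equation}
where $K$ does not depend on $\phi$.

For $r,t>0$ put $\ell_{r,t}(u)=u^{-1}\max\{0,\min(u,r,t,r+t-u)\}$, with $\ell_{r,t}(0)=1$. This function is continuous with compact support in $[0,\infty)$. Also, $u\ell_{r,t}(u)$ is the length of $\{v\in[0,r]:u-v\in[0,t]\}$. We polarize \eqref{var} and use that $f(s)=\e^{-\delta s}(1+O(\delta))$ uniformly in $s$. It follows that the covariance of $\la L(r),\phi\ra$ and $\la L(t),\phi\ra$ equals
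\begin{equation}\label{covn}
(1+O(\delta))\,\rho\int_0^{r\wedge t}\e^{-\delta s}\int_0^\infty\e^{-\delta u}\Big[\one_{\{u\le r-s\}}+\one_{\{u\le t-s\}}+\gamma u\,\ell_{r-s,t-s}(u)\Big]q(u)\,\d u\,\d s .
\end{equation}

(1) By \eqref{Vphi}, $\int_0^\infty(1+u)q(u)\,\d u<\infty$. Replace $r,t,s$ by $a_nr,a_nt,a_ns$ in \eqref{covn} and divide by $\rho_na_n$. By dominated convergence the limit is
$$\int_0^{r\wedge t}\e^{-\theta s}\,\d s\int_0^\infty(2+\gamma u)q(u)\,\d u,$$
which is \eqref{cov1}.

(2) We claim that $V(\infty)=\infty$ implies
\begin{equation}\label{ratio}
V_\phi(t)/V(t)\to\la\lambda,\phi\ra^2,\qquad t\to\infty.
\end{equation}
We have $V_\phi(t)=(2\pi)^{-d}\int|\widehat\phi(z)|^2\int_0^tu\e^{-u\Psi(z)}\,\d u\,\d z$. The inner integral is at most $\Psi(z)^{-2}$, which is bounded on compact sets not containing $0$. So if $\widehat\phi$ has compact support, \eqref{ratio} follows from the continuity of $\widehat\phi$ at $0$. Such functions are dense in $\cS$. By \eqref{Vphi}, the seminorms $\phi\mapsto(V_\phi(t)/V(t))^{1/2}$ are equicontinuous. This proves the claim.

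Since $\int_0^tq\le Aq(0)+V_\phi(t)/A$ for every $A>0$, the two indicators in \eqref{covn} make a negligible contribution. Define measures $\mu_n$ on $[0,\infty)$ by $\mu_n([0,u])=V_\phi(a_nu)/V(a_n)$. Their masses on bounded sets are bounded. Along any subsequence on which $\mu_n\to\mu$ vaguely, \eqref{covn} shows that the covariance of $\la Y_n,\phi\ra$ tends to
\begin{equation}\label{Cmu}
\gamma\int_0^{r\wedge t}\e^{-\theta s}D(r-s,t-s)\,\d s,\qquad D(r,t)=\int\e^{-\theta u}\ell_{r,t}(u)\,\mu(\d u).
\end{equation}
If $V$ is regularly varying with index $\sigma$, then \eqref{ratio} gives $\mu([0,u])=\la\lambda,\phi\ra^2u^\sigma$ for $u>0$. Hence $D=\la\lambda,\phi\ra^2D_\sigma$, which proves \eqref{cov2}.

(3) Take $\la\lambda,\phi\ra=1$. The covariances converge, so every vague limit point $\mu$ gives the same function \eqref{Cmu} on $[0,1]^2$, with $\theta=0$. Differentiating in the direction $(1,1)$ recovers $D$ on $(0,1)^2$. For $0<t<t'<1$, dominated convergence gives
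$$\lim_{r\downarrow0}\frac{D(r,t')-D(r,t)}r=\int_{(t,t']}\frac{\mu(\d u)}u .$$
This determines $\mu$ on $(0,1)$, and then $D(1/4,1/4)$ determines $\mu(\{0\})$. By \eqref{ratio}, $V(nu)/V(n)$ therefore converges for all but countably many $u\in(0,1)$, and the limit lies in $[u^2,1]$. Since $V(t)/V(\lfloor t\rfloor)\to1$, the same is true of $V(tu)/V(t)$ as $t\to\infty$ through the reals. A positive measurable function for which these ratios have positive finite limits on a set of positive measure is regularly varying \cite[Theorem 1.4.1]{BiGT}.
\end{proof}

For the motion \eqref{stable}, let $H$ be the diagonal matrix with entries $1/\alpha_k$. Then $\xi(ar)$ has the law of $a^H\xi(r)$, and $\det a^H=a^\ab$. Moreover, $\|p_r\|_\infty=c_{\vec\alpha}r^{-\ab}$ and $\|p_r\|_2=Kr^{-\ab/2}$. The same scaling gives $(2\pi)^{-d}\int_Q\e^{-r\Psi}\,\d z\sim c_{\vec\alpha}r^{-\ab}$ as $r\to\infty$. Consequently
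\begin{equation}\label{Vst}
V(\infty)<\infty\ \ (\ab>2),\qquad V(t)\sim c_{\vec\alpha}\ln t\ \ (\ab=2),\qquad V(t)\sim\frac{c_{\vec\alpha}t^{2-\ab}}{2-\ab}\ \ (\ab<2).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Write $a=a_n$. We have $b\asymp a^{2-\ab}$ and
$$b_0\le\int_0^\tau\min\{1,Kr^{-\ab}\}\,\d r=o(a^{2-\ab}).$$

\emph{Finite-dimensional distributions.} Take finitely many $\phi_i\in\cS$ and finite $t_i\in J$, and put
$$\psi(x,s)=a^{\ab-2}\sum_i\phi_i(x)\one_{[0,at_i]}(s),\qquad h=\sum_i\la\lambda,\phi_i\ra\one_{[0,t_i]}.$$
Lemma \ref{key} gives $|\kappa_k|\le k!K^k$, and $\|u_k\|_\infty\to0$ for each $k$. Set $\tilde u_k(x,s)=a\,u_k(a^Hx,as,1)$, so that
$$\kappa_k=k!\,\rho_na^{\ab-1}\int\tilde u_k(x,0)\,\d x .$$
We show by induction that $\tilde u_k\to v_k$ in the norm $\|g\|_*=\sup_s(\|g(\cdot,s)\|_1+\|g(\cdot,s)\|_2)$. All of these functions vanish for $s>\max_it_i$.

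With $\phi_i^a=a^\ab\phi_i(a^H\cdot)$, scaling gives
$$\tilde u_1(\cdot,s)=\sum_i\int_0^{(t_i-s)^+}f(ar)\,P_r\phi_i^a\,\d r .$$
For each $r>0$, $P_r\phi_i^a\to\la\lambda,\phi_i\ra p_r$ in $L^1$ and in $L^2$. Both norms are bounded by $K(1+r^{-\ab/2})$, which is integrable at $0$ because $\ab<2$. Also $f(ar)\to\e^{-\theta r}$. Hence $\|\tilde u_1-v_1\|_*\to0$.

For $k\ge2$, let $\mathcal M_n$ be the operator $\mathcal M$ with $a\delta_n$ in place of $\theta$. By \eqref{gk},
$$\tilde u_k=\frac\gamma2\sum_{j=1}^{k-1}\mathcal M_n(\tilde u_j\tilde u_{k-j})+e_k,\qquad|e_k(x,s)|\le\|u_{k-1}\|_\infty\,a\,M|\psi|(a^Hx,as,1).$$
The bound used for $\tilde u_1$ shows that $\|e_k\|_*\le K\|u_{k-1}\|_\infty\to0$. For functions $g,g'$ of $x$,
$$\|P_r(gg')\|_1+\|P_r(gg')\|_2\le K(1+r^{-\ab/2})\|g\|_2\|g'\|_2.$$
So on our bounded time interval the bilinear maps $(g,g')\mapsto\mathcal M_n(gg')$ are bounded for $\|\cdot\|_*$, and they converge in norm to $(g,g')\mapsto\mathcal M(gg')$. This completes the induction.

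Thus every cumulant converges to the stated value. The bound $k!K^k$ shows that the limiting moments determine a law, so the finite-dimensional distributions converge. The limit depends on $\phi_i$ only through $\la\lambda,\phi_i\ra$, and hence has the form $\lambda\Lambda$. For $h=\one_{[0,t]}$ with $t>0$ we have $\int v_2(x,0)\,\d x>0$, so $\Lambda(t)$ is nondegenerate.

\emph{Tightness.} It suffices to consider $\phi\ge0$ with $\|\phi\|_W<\infty$. Choose $\eta\in(0,1)$ with $\ab-1<\eta<\ab$. Then $q(r)=\la\phi,P_r\phi\ra\le K\min\{r^{-\eta},r^{-\ab}\}$. Fix a finite $A\in J$, and let $I=[ar,at]$ with $0\le r<t\le A$. By \eqref{var},
$$\Var\int_I\la N(s),\phi\ra\,\d s\le\rho_n\int_I\int_I\Big[q(|u-v|)+\gamma\int_{|u-v|}^{2aA}q(w)\,\d w\Big]\d u\,\d v .$$
For $w\ge|u-v|$ we have $q(w)\le K|u-v|^{-\eta}w^{\eta-\ab}$. So the bracket is at most $K|u-v|^{-\eta}a^{1+\eta-\ab}$, and the variance is at most $K\rho_na^{3-\ab}(t-r)^{2-\eta}$.

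After multiplication by $a^{\ab-2}$, the increment therefore has mean at most $K(t-r)$ and variance at most $K(t-r)^{2-\eta}$. Kolmogorov's criterion gives tightness on $[0,A]$. If $\theta>0$, the process is nondecreasing, and its total increase on $[A,\infty]$ has mean at most $K\e^{-\theta A/4}$ for large $n$, with $K$ independent of $A$. This gives tightness on $[0,\infty]$. Mitoma's theorem finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}]
We apply the test function method for semilinear inequalities (see \cite{MP}) with a growing weight. We may assume $p\le2$. Let $\phi(x)=(1+x^2)^{-2}$ and $\varpi(x)=1+|x|^p$. For the critical system started from one particle at $x$, put
$$w_t(x)=1-\E_x\exp\Big(-\int_0^t\la N(s),\phi\ra\,\d s\Big).$$
This is nondecreasing in $t$, and $w_t\le G_t\phi$, so $\la w_t,\varpi\ra<\infty$. By \eqref{lap},
$$w_{t+1}=P_1w_t+\int_0^1P_r\Big[\phi(1-w_{t+1-r})-\frac\gamma2w_{t+1-r}^2\Big]\d r .$$
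Monotonicity in $t$ now gives
\begin{equation}\label{ineq}
w_t+\frac\gamma2\int_0^1P_r(w_t^2)\,\d r\le P_1w_t+G_1\phi .
\end{equation}
Since $\xi$ is centered, Jensen's inequality and the bound
$$|x+y|^p\le|x|^p+p|x|^{p-1}\operatorname{sgn}(x)\,y+2|y|^p$$
show that $\varpi(x)\le\E\varpi(x-\xi(r))\le\varpi(x)+K$ for $r\le1$. Integrate \eqref{ineq} against $\varpi$ and cancel $\la w_t,\varpi\ra$. We obtain
$$\frac\gamma2\la w_t^2,\varpi\ra\le K\|w_t\|_1+K,$$
with $K$ independent of $t$. On the other hand, $\|w_t\|_1^2\le\|1/\varpi\|_1\la w_t^2,\varpi\ra$, and $\|1/\varpi\|_1<\infty$ because $p>1$. Hence $\|w_t\|_1$ is bounded, and $w_\infty=\lim_tw_t$ is integrable.

Each critical family dies out, so its total contribution $Z$ to $\la L^0(\infty),\phi\ra$ is finite. Moreover,
$$\int\E_x(1\wedge Z)\,\d x\le2\|w_\infty\|_1<\infty.$$
Thus the Poisson sum $\la L^0(\infty),\phi\ra$ is finite almost surely, and $L^0(\infty)$ is tempered.

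For a compact interval $C$, the strong Markov property gives
$$w_\infty(x)\ge\mathbb P_x(\text{the family visits }C)\,\inf_Cw_1,$$
and $\inf_Cw_1>0$. So only finitely many families ever visit $C$. Each of them dies out, which proves local extinction.

Finally, give each particle of the critical system an independent standard exponential mark. Delete the descendants of every particle whose mark is at most $\delta$ times its lifetime. What remains is the system with parameter $\delta$. Every particle is retained once $\delta$ is small enough. In this coupling, dominated convergence gives $L_n(T_n)\to L^0(\infty)$ in $\cS'$ almost surely.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
The orders of $\Delta_n$ follow from Theorem \ref{T1}, \eqref{bV} and \eqref{Vst}. If $\ab>1$, then $a_n/V(a_n)\to\infty$, and Theorem \ref{T3} gives the limits in (1)--(3). Part (4) is Theorem \ref{T4}. If $\ab<1$, then $d=1$ and $\alpha_1>1$, because $1/\alpha_k\ge1/2$ for every $k$. Theorem \ref{T5} then applies with any $p\in(1,\alpha_1)$.
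\end{proof}

\end{document}
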